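# A short proof of the Danilenko–Lemańczyk theorem on Gaussian cocycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Danilenko and Lemańczyk proved that a Gaussian cocycle over a mildly mixing Gaussian transformation is either a coboundary or sharply weak mixing. We give a short, self-contained proof. One explicit factor map reduces the theorem to the fact that two Gaussian subspaces intersect trivially. By a separate argument we show that ergodicity of the base suffices for ergodicity of the skew product, as conjectured by Lemańczyk, Lesigne and Skrenty.

## 1. Introduction

All measure spaces are standard, all transformations are invertible and nonsingular, and identities between functions hold almost everywhere.

Let $T$ be a **Gaussian transformation** of a probability space $(X,\mu)$. Thus $T$ preserves $\mu$, and the $\sigma$-algebra is generated by a closed real subspace $H\subset L^2(\mu)$ of centred Gaussian variables with $UH=H$, where $Uh=h\circ T$. For $f\in H$, the skew product
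$$T_f(x,t)=(Tx,\;t+f(x))$$
preserves $\mu\times\mathrm{Leb}$ on $X\times\mathbb R$.

We call $f$ a **coboundary** if $f=a-Ua$ for some $a\in H$. The theorems below therefore apply, in particular, when $f$ is not a measurable coboundary.

The transformation $T$ is **mildly mixing** if every $g\in L^\infty(\mu)$ with $\|g\circ T^{n_j}-g\|_1\to0$ for some $n_j\to\infty$ is constant. This implies ergodicity. A transformation is **sharply weak mixing** if it is conservative and ergodic, and its product with each conservative ergodic transformation is either totally dissipative or ergodic.

The main theorem of [DL] is the following.

**Theorem A** ([DL, Theorem 0.1]). *If $T$ is mildly mixing and $f\in H$ is not a coboundary, then $T_f$ is sharply weak mixing.*

### Previous work

Lemańczyk, Lesigne and Skrenty [LLS] conjectured that $T_f$ is ergodic whenever $T$ is ergodic and $f$ is not a coboundary. They proved the analogue for circle extensions.

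The proof of Theorem A in [DL] uses the spectral theorem to split $T$ into an infinite product and $f$ into a series of coboundaries. Hellinger estimates give asymptotic translation invariance for the laws of the transfer functions. The Schmidt–Walters theorem then reduces the problem to a cocycle of an auxiliary action of $\bigoplus_{\mathbb N}\mathbb Z$. That cocycle is shown to be ergodic using full groups, Hopf's equivalence lemma and an approximation criterion for essential values.

Independently, Marrakchi and Vaes [MV, Theorem 9.1] proved ergodicity results for Gaussian skew products over general groups. As noted in [DL], their Theorem 9.1(3) for $\mathbb Z$ is equivalent to Theorem A. Their work builds on the geometry of affine isometric actions and their invariant affine subspaces, developed by Arano, Isono and Marrakchi [AIM].

### What is new

Our proof of Theorem A does not decompose $T$ or $f$. We adjoin an independent copy $y$ of $x$ and observe that
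$$(x,y,t)\longmapsto\Big(\frac{x+Tx}2+\frac{y-Ty}2,\;\;t+\frac{f(x)-f(y)}2\Big)$$
is a factor map from $T_f\times T$ onto $T_f$. By mild mixing, an invariant function pulled back by this map does not depend on $y$. It is then measurable with respect to two Gaussian subspaces, which intersect trivially because $f$ is not a coboundary.

Section 2 is the entire proof, including both auxiliary lemmas and the conservativity of $T_f$. It assumes only the recurrence theorem, the Hopf decomposition, the mean ergodic theorem and elementary facts about Gaussian variables. It needs no spectral theory, sequences of subspaces or essential values. The idea of applying Lemma 1 to an independent Gaussian factor comes from [AIM] and [DL]. The new ingredient is the factor map, which makes one application enough.

Section 3 proves the conjecture of [LLS]. It is left open in [DL] and [MV], and I know of no earlier proof.

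**Theorem B.** *If $T$ is ergodic and $f\in H$ is not a coboundary, then $T_f$ is ergodic. Moreover, $T_f\times S$ is ergodic for every ergodic probability preserving $S$.*

Section 4 briefly treats the companion theorems of [DL]. Sections 3 and 4 are not needed for Theorem A.

### Notation

In both theorems $H$ is infinite dimensional. Otherwise the sum of the squares of an orthonormal basis would be a nonconstant invariant function. An orthonormal basis $(e_i)$ of $H$ thus identifies $(X,\mu)$ with $\mathbb R^{\mathbb N}$ carrying the standard Gaussian product measure, and the $e_i$ with the coordinates.

Define $f_n\in H$ by $T_f^n(x,t)=(T^nx,\,t+f_n(x))$. The mean ergodic theorem gives $\|f_n\|=o(n)$, where $\|\cdot\|$ is the $L^2$ norm.

## 2. Proof of Theorem A

The first lemma is due to Furstenberg–Weiss [FW] and Schmidt–Walters [SW]. The second is a standard Gaussian fact.

**Lemma 1.** *Let $T$ be a mildly mixing transformation of $(X,\mu)$ and $R$ a conservative transformation of $W$. A bounded function $G$ on $W\times X$ with $G(Rw,Ty)=G(w,y)$ does not depend on $y$.*

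*Proof.* Put $G_w=G(w,\cdot)\in L^1(\mu)$, so that $G_{R^nw}\circ T^n=G_w$. Apply the recurrence theorem to the preimages, under $w\mapsto G_w$, of a countable base of open sets of $L^1(\mu)$. For a.e. $w$ this gives $n_j\to\infty$ with $G_{R^{n_j}w}\to G_w$. Then
$$\|G_w\circ T^{n_j}-G_w\|_1=\|G_w-G_{R^{n_j}w}\|_1\to0,$$
so $G_w$ is constant. ∎

**Lemma 2.** *Let $K$ be a real Hilbert space of centred Gaussian variables, and let $K_1,K_2$ be closed subspaces with $K_1\cap K_2=\{0\}$. A bounded variable $G$ that is measurable with respect to both $\sigma(K_1)$ and $\sigma(K_2)$, modulo null sets, is constant.*

*Proof.* Assume $\mathbb EG=0$, and consider the continuous function
$$\varphi(k)=e^{\|k\|^2/2}\,\mathbb E[Ge^{ik}],\qquad k\in K.$$
If $k\in K_j$ and $l\in K_j^\perp$, then $l$ is independent of $(G,k)$, so $\varphi(k+l)=\varphi(k)$. Hence $\varphi$ is invariant under translations by $K_1^\perp+K_2^\perp$. This subspace is dense, because its orthogonal complement is $K_1\cap K_2$. So $\varphi\equiv\varphi(0)=0$. The functions $e^{ik}$ span a dense subspace of $L^2(\sigma(K))$, and therefore $G=0$. ∎

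**Step 1: the factor map.** For $h\in H$, define
$$Jh(x,y)=\tfrac12(h+Uh)(x)+\tfrac12(h-Uh)(y).$$
By the parallelogram law, $J$ is an isometry from $H$ onto a space of centred Gaussian variables on $X\times X$. So the $Je_i$ are independent standard Gaussians. The map $p=(Je_i)_i:X\times X\to X$ is therefore measure preserving, and $h\circ p=Jh$ for all $h\in H$. Since $JUh=(Jh)\circ(T\times T)$, we have $T\circ p=p\circ(T\times T)$.

Put $\tau(x,y,t)=t+\tfrac12(f(x)-f(y))$. Then
$$\tau+f\circ p=t+f(x)+\tfrac12\big(f(Tx)-f(Ty)\big)=\tau(Tx,Ty,t+f(x)).$$
Thus $\pi=(p,\tau)$, which sends $\mu\times\mu\times\mathrm{Leb}$ to $\mu\times\mathrm{Leb}$, satisfies
$$\pi(Tx,Ty,t+f(x))=T_f\,\pi(x,y,t).\tag{1}$$

**Step 2: if $S$ is ergodic and $R=T_f\times S$ is conservative, then $R$ is ergodic.** Let $F(x,t,z)$ be bounded and $R$-invariant. By (1), the function $F(\pi(x,y,t),z)$ is invariant under $R\times T$, where $T$ acts on $y$. By Lemma 1 it does not depend on $y$.

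Replace Lebesgue measure in the variable $t$ by the standard Gaussian measure, which has the same null sets. The functions $g(x)+h(y)+st$, with $g,h\in H$ and $s\in\mathbb R$, now form a Hilbert space $K$ of centred Gaussian variables. Consider its closed subspaces
$$K_1=\{g(x)+st\},\qquad K_2=\{Jh+s\tau\}.$$
For a.e. $z$, the function $F(\pi(\cdot),z)$ is $\sigma(K_1)$-measurable, since it does not depend on $y$. It is also $\sigma(K_2)$-measurable, since it is a function of $\pi$.

If $Jh+s\tau$ lies in $K_1$, its $y$-component vanishes:
$$h-Uh=sf.$$
As $f$ is not a coboundary, $s=0$. As $T$ is ergodic, $h=0$. So $K_1\cap K_2=\{0\}$.

By Lemma 2, $F(\pi(\cdot),z)$ is constant for a.e. $z$. Hence $F$ is a function of $z$ alone. It is $S$-invariant, and so it is constant.

**Step 3: $T_f$ is conservative.** This is a case of Atkinson's theorem [At], and here is a direct proof. Suppose that $A\subset X\times[-L,L]$ is a wandering set of measure $a>0$. Put $r=\max_{0\le n<N}\|f_n\|$ and $\kappa=2\sqrt{L/a}$. For $0\le n<N$, Chebyshev's inequality shows that the part of $A$ where $|f_n|>\kappa r$ has measure at most $2L/\kappa^2=a/2$. So each of the $N$ disjoint sets $T_f^nA$ has at least half of its measure in the strip $|t|\le L+\kappa r$. Hence
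$$Na/2\le 2(L+\kappa r).\tag{2}$$
This fails for large $N$, because $r=o(N)$.

**Step 4: conclusion.** By Step 3, and Step 2 with $S$ the one-point system, $T_f$ is ergodic. Now let $S$ be conservative and ergodic. The conservative part of $T_f\times S$ is invariant under $T_f\times\mathrm{id}$ and $\mathrm{id}\times S$, because both commute with $T_f\times S$. Since $T_f$ and $S$ are ergodic, this set is null or conull. In the first case $T_f\times S$ is totally dissipative. In the second it is ergodic by Step 2. ∎

## 3. Proof of Theorem B

Let $T$ be ergodic, let $f\in H$ not be a coboundary, and let $S$ be an ergodic probability preserving transformation of $(Z,\zeta)$. The transformation $R=T_f\times S$ preserves the measure $m=\mu\times\mathrm{Leb}\times\zeta$ on $W=X\times\mathbb R\times Z$.

Write $d(n)=\|f_n\|$. Since $f_{n+k}=f_n+U^nf_k$, the function $d$ is symmetric and subadditive. For $A\subset W$, let
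$$\mathcal N(A)=\{n\in\mathbb Z:\ m(A\cap R^{-n}A)>0\}.$$

We first find return times with $d(n)$ large. At such times, a tiny perturbation of $x$ changes $f_n(x)$ by an amount of order one. This will force invariant functions to be independent of $t$.

**Lemma 3.** *If $m(A)>0$, then $d$ is unbounded on $\mathcal N(A)$.*

*Proof.* We may assume $A\subset\{|t|\le L\}$. Suppose that $\mathcal N(A)\subset B:=\{n:d(n)\le C\}$ for some $C>0$.

Call $E\subset\mathbb Z$ *separated* if no difference of two distinct elements of $E$ lies in $B$. In that case the sets $R^nA$, $n\in E$, are disjoint modulo null sets. If also $d\le r$ on $E$, the count that gave (2) yields
$$|E|\,m(A)/2\le2(L+\kappa r),\qquad \kappa=2\sqrt{L/m(A)}.\tag{3}$$

The set $B$ is infinite. Indeed, if $B\subset(-q,q)$, then $\{0,q,\dots,(N-1)q\}$ is separated and we can take $r=o(N)$, contradicting (3).

Since $d\le2C$ on $B+B$, (3) bounds the size of the separated subsets of $B+B$. As in Ruzsa's covering argument, take a maximal such subset $E$. It is finite, and $B+B\subset E+B$.

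As $B$ is infinite and symmetric, there is $q\in B$ with $q>\max_{e\in E}|e|$. For any $b\in B$ we can write $b+q=e+b'$ with $e\in E$ and $b'\in B$, and then $0<b'-b<2q$. Starting from $0\in B$, we obtain an increasing sequence in $B$ with gaps less than $2q$. Hence $d(n)\le C+2q\|f\|$ for all $n\ge0$.

The classical averaging argument now applies. The vectors $a_N=\frac1N\sum_{n=0}^{N-1}f_n$ are bounded in $H$, and
$$a_N-Ua_N=f-f_N/N\to f.$$
A weak limit point $a$ satisfies $f=a-Ua$, a contradiction. ∎

For $x,y\in X=\mathbb R^{\mathbb N}$, put $x_\theta=x\cos\theta+y\sin\theta$. The rotations
$$\rho_\theta(x,y)=(x_\theta,\,-x\sin\theta+y\cos\theta)$$
form a Borel flow preserving $\mu\times\mu$. This is the familiar flow behind the malleability of Gaussian actions in Popa's sense; see also the rotation trick in [AIM].

For fixed $\theta$ and $h\in H$, we have $h(x_\theta)=h(x)\cos\theta+h(y)\sin\theta$ a.e. This is clear for finite linear combinations of coordinates, and it passes to $L^2$ limits. Applying it to $f_n$ and to the coordinates $U^ne_i$ of $T^n$ gives
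$$f_n(x_\theta)=f_n(x)\cos\theta+f_n(y)\sin\theta,\qquad T^nx_\theta=(T^nx)\cos\theta+(T^ny)\sin\theta.\tag{4}$$

**Lemma 4.** *Let $F$ be a bounded Borel function on $W$. For a.e. $w=(x,t,z)$,*
$$D_rF(w):=\int_X\frac1r\int_0^r|F(x_\theta,t,z)-F(x,t,z)|\,d\theta\,d\mu(y)\longrightarrow0\quad\text{as }r\downarrow0.$$

*Proof.* Consider the set of $(x,y,t,z)$ at which the inner average does not tend to $0$. It is Borel, because the average is continuous in $r>0$. By Lebesgue's differentiation theorem on the line, every orbit of the flow $\rho_\theta\times\mathrm{id}$ visits this set only at a null set of times. The flow preserves the measure, so the set is null by Fubini's theorem. Now integrate over $y$ and use dominated convergence. ∎

*Proof of Theorem B.* Let $I\subset W$ be an $R$-invariant Borel set. Fix $\varepsilon>0$ and $u\in\mathbb R$, and put
$$F(x,t,z)=\int_0^\varepsilon1_I(x,t+s,z)\,ds,\qquad G(x,t,z)=F(x,t+u,z).$$
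The function $F$ is bounded, $R$-invariant and $1$-Lipschitz in $t$. We claim that $F=G$ a.e.

Suppose not. By Lemma 4 and Egorov's theorem, there are $\delta,L>0$ and a set $A\subset\{|t|\le L\}$ of positive measure such that
$$|F-G|>2\delta\ \text{ on }A,\qquad \sup_A\,(D_rF+D_rG)\to0\ \text{ as }r\downarrow0.\tag{5}$$

Take $n\in\mathcal N(A)$ with $d(n)>0$, and put $r=1/d(n)$. Write
$$w=(x,t,z),\qquad w'=R^nw=(x',t',z'),\qquad x'_\theta=x'\cos\theta+(T^ny)\sin\theta.$$
By invariance of $F$, (4) and Fubini's theorem, almost every $w$ satisfies $F(w)=F(w')$ and, for a.e. $(y,\theta)$,
$$F(x_\theta,t,z)=F(x'_\theta,\,t'+v,\,z'),\qquad v:=(\cos\theta-1)f_n(x)+f_n(y)\sin\theta.\tag{6}$$
Fix such a $w$ in $A\cap R^{-n}A$. Then $|f_n(x)|=|t'-t|\le2L$ and $|F(w)-G(w')|>2\delta$.

Whenever $|v-u|<\delta$, (6) and the Lipschitz bound give $|F(x_\theta,t,z)-G(x'_\theta,t',z')|<\delta$. By the triangle inequality,
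$$|F(x_\theta,t,z)-F(w)|+|G(x'_\theta,t',z')-G(w')|>\delta.$$
Let $y$ have law $\mu$, and let $\theta=rs$, with $s$ uniform on $[0,1]$ and independent of $y$. Since $T^ny$ also has law $\mu$, taking expectations gives
$$D_rF(w)+D_rG(w')\ge\delta\,\mathbb P(|v-u|<\delta).$$

The variable $\xi=rf_n(y)$ is a standard Gaussian independent of $s$. Taylor's formula gives $|v-s\xi|\le r^2(L+|\xi|)$. Therefore
$$D_rF(w)+D_rG(w')\ge\delta\,\mathbb P\big(|s\xi-u|+r^2(L+|\xi|)<\delta\big).$$
By Lemma 3, we can vary $n\in\mathcal N(A)$ so that $r\to0$. The left side then tends to $0$ by (5). The right side tends to $\delta\,\mathbb P(|s\xi-u|<\delta)>0$. This contradiction proves the claim.

Since $u$ was arbitrary, $F$ does not depend on $t$. Dividing by $\varepsilon$ and letting $\varepsilon\to0$ along a sequence, we see that $1_I$ does not depend on $t$ either. So $1_I$ is a $T\times S$-invariant function of $(x,z)$. It is classical that an ergodic Gaussian transformation is weakly mixing, so $T\times S$ is ergodic. Hence $I$ is null or conull. ∎

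## 4. The companion theorems of [DL]

### 4.1. Nonsingular Gaussian transformations

The proof in Section 2 also gives [DL, Theorem 0.4], stated precisely there as Theorem 3.12. Identify $b\in H$ with its coefficient sequence in $\ell^2\subset X$, and let $\alpha x=Tx+b$.

**Proposition 5.** *If $T$ is mildly mixing, $b$ is not a coboundary and $\alpha$ is conservative, then the Maharam extension of $\alpha$ is sharply weak mixing.*

*Proof.* By the Cameron–Martin theorem, translations by $\ell^2$ are nonsingular, and
$$\log\frac{d\mu\circ\alpha}{d\mu}=f+c,\qquad f=-Ub,\quad c=-\|b\|^2/2.$$
Here $f$ is not a coboundary. The Maharam extension is $M(x,t)=(\alpha x,\,t+f(x)+c)$. By Maharam's theorem [Ma], $M$ is conservative because $\alpha$ is.

Put $\pi'=(p+b/2,\ \tau)$. Using $h(x+b)=h(x)+\langle h,b\rangle$ for $h\in H$, we find
$$h\big(p(\alpha x,Ty)+b/2\big)=JUh+\langle h,b\rangle+\tfrac12\langle Uh,b\rangle=h\big(\alpha(p+b/2)\big),$$
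$$\tau(\alpha x,Ty,t+f(x)+c)=\tau+Jf+\tfrac12\langle f,b\rangle+c=\tau+f(p+b/2)+c.$$
So $\pi'$ is a measure class preserving factor map from $M\times T$ onto $M$. It generates the same $\sigma$-algebra as $\pi$. Steps 2 and 4 now apply with $M,\pi'$ in place of $T_f,\pi$. ∎

### 4.2. Cocycles of product type

In [DL], Theorem A is deduced from a theorem on infinite products. We have bypassed that theorem, but it too has a short proof.

Let $(X_n,\nu_n,T_n)$ be mildly mixing systems, not necessarily Gaussian. Let $\mu_n\sim\nu_n$ be probability measures such that $T=\prod T_n$ is nonsingular for $\mu=\prod\mu_n$. Let $\Gamma$ be a locally compact second countable abelian group. Let $g_n:X_n\to\Gamma$ be measurable maps such that
$$f(x)=\sum_n\big(g_n(T_nx_n)-g_n(x_n)\big)$$
converges $\mu$-a.e. Put $a_n(x)=\sum_{j\le n}g_j(x_j)$, and let $\psi_{k,n}$ be the law of $a_n-a_k$ under $\mu$.

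**Proposition 6.** *Suppose that for every $u\in\Gamma$,*
$$\eta(u):=\sup_k\,\inf_{n>k}\,\sup_{B\text{ Borel}}|\psi_{k,n}(B+u)-\psi_{k,n}(B)|<1.$$
*If $T_f$ is conservative on $X\times\Gamma$, then it is sharply weak mixing.*

*Proof.* By the argument of Step 4, it suffices to show that if $R=T_f\times S$ is conservative, then every invariant indicator function $F(x,t,z)$ depends only on $z$.

In the coordinates $(x,t-a_n(x),z)$, each $T_j$ with $j\le n$ splits off from $R$ as a direct factor. The complementary factor is conservative, because $R$ is. Lemma 1 therefore gives
$$F(x,t,z)=F_n\big((x_j)_{j>n},\,t-a_n(x),\,z\big).$$
Let $\bar F_n(t,z)\in[0,1]$ be the integral of $F_n$ in its first variable against $\prod_{j>n}\mu_j$. For $k<n$,
$$\bar F_k(t,z)=\int\bar F_n(t-v,z)\,d\psi_{k,n}(v).$$
Hence $|\bar F_k(t+u,z)-\bar F_k(t,z)|\le\eta(u)$. By martingale convergence, $\bar F_k(t-a_k(x),z)\to F(x,t,z)$. So
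$$|F(x,t+u,z)-F(x,t,z)|\le\eta(u)<1.$$
As $F$ is an indicator function, it does not depend on $t$. Then neither does $\bar F_k$, and $F=\lim\bar F_k$ depends only on $z$. ∎

The case $\mu_n=\nu_n$ and $\eta\equiv0$ gives [DL, Theorem 0.2].

For $g_n=\log(d\mu_n/d\nu_n)$, the map $T_f$ is the Maharam extension of $T$. The ATQI condition of [DL, Definition 2.8], with constants $\zeta_u$, imposed on the laws of $g_n$ under $\mu_n$, gives $\eta(u)\le1-\zeta_u^2$. This proves [DL, Theorem 0.3] when the laws are taken under $\mu_n$. In [DL, Theorem 2.10] they are taken under $\nu_n$, and I make no claim about that version.

## References

[AIM] Y. Arano, Y. Isono, A. Marrakchi, *Ergodic theory of affine isometric actions on Hilbert spaces*, Geom. Funct. Anal. 31 (2021); arXiv:1911.04272.

[At] G. Atkinson, *Recurrence of co-cycles and random walks*, J. London Math. Soc. (2) 13 (1976), 486–488.

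[DL] A. I. Danilenko, M. Lemańczyk, *Ergodic cocycles of IDPFT systems and non-singular Gaussian actions*, Ergodic Theory Dynam. Systems, doi:10.1017/etds.2020.145; arXiv:2006.08567. Theorem numbers refer to the arXiv version.

[FW] H. Furstenberg, B. Weiss, *The finite multipliers of infinite ergodic transformations*, Lecture Notes in Math. 668, Springer, 1978, 127–132.

[LLS] M. Lemańczyk, E. Lesigne, D. Skrenty, *Multiplicative Gaussian cocycles*, Aequationes Math. 61 (2001), 162–178.

[Ma] D. Maharam, *Incompressible transformations*, Fund. Math. 56 (1964), 35–50.

[MV] A. Marrakchi, S. Vaes, *Nonsingular Gaussian actions: beyond the mixing case*, Adv. Math. 397 (2022); arXiv:2006.07238.

[SW] K. Schmidt, P. Walters, *Mildly mixing actions of locally compact groups*, Proc. London Math. Soc. (3) 45 (1982), 506–518.
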